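\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\tK}{\tilde K}
\newcommand{\lt}{|\log\tau|}

\begin{document}

\title[Sign-changing Gauss curvature on singular surfaces]
{A short construction of blowing-up metrics with sign-changing
Gauss curvature on singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Aprile, De Marchis and Ianni constructed conformal metrics with conical
singularities and prescribed sign-changing Gauss curvature when
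$\chi(\Sigma)+\sum_i\alpha_i$ is slightly below a positive even integer. We give
a short, self-contained proof of their three main theorems. One rescaling replaces
their analysis of collisions, and a Pohozaev identity replaces the expansion of
the reduced energy. Two corrections to the original statements are needed, as we
show by examples.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a closed, connected, orientable surface with curvature
$\kappa_g$. Fix distinct points $p_1,\dots,p_m$ and orders
$\alpha=(\alpha_1,\dots,\alpha_m)\in(-1,\infty)^m$. A metric $e^wg$ has Gauss
curvature $K$ and a cone point of order $\alpha_i$ at each $p_i$ when
\[
-\Delta_gw+2\kappa_g=2Ke^w-4\pi\sum_i\alpha_i\delta_{p_i}.
\]
Let $G$ be the Green function of $-\Delta_g$ with zero mean, let $f_g$ be the
solution with zero mean of $-\Delta_gf_g=4\pi\chi(\Sigma)/|\Sigma|-2\kappa_g$,
and put
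\[
\tK=Ke^{f_g-4\pi\sum_i\alpha_iG(\cdot,p_i)},\qquad
\chi(\Sigma,\alpha)=\chi(\Sigma)+\sum_i\alpha_i .
\]
The substitution $u=w-f_g+4\pi\sum_i\alpha_iG(\cdot,p_i)$ leads to the Liouville
equation
\begin{equation}\tag*{$(*)_\rho$}
-\Delta_gu=\rho\Big(\frac{\tK e^u}{\int_\Sigma\tK e^u}-\frac1{|\Sigma|}\Big)
\end{equation}
with $\rho=\rho_{geo}:=4\pi\chi(\Sigma,\alpha)$.

Troyanov \cite{Tr} treated the subcritical range. For $K>0$, larger values of
$\rho$ have been reached by variational methods \cite{BDM}, by degree theory
\cite{CL2} and, near $8\pi\mathbb N$, by perturbation \cite{EF,DE}. For
sign-changing $K$ there are variational results in \cite{DL,DLR,Wu}. Our subject
is the perturbative theory of D'Aprile, De Marchis and Ianni \cite{DDI}, which
also produces solutions that blow up.

Write $\Sigma^+=\{K>0\}$ and $P=\{p_1,\dots,p_m\}$, and number the points so that
$p_i\in\overline{\Sigma^+}$ exactly when $i\le\ell$. The hypotheses of \cite{DDI}
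are:
\begin{itemize}
\item[(H1)] $K$ changes sign;
\item[(H2)] $K\in C^2(\Sigma)$;
\item[(H3)] $\nabla K\ne0$ on $\partial\Sigma^+$;
\item[(H4)] $P\cap\partial\Sigma^+=\emptyset$.
\end{itemize}
Fix an integer $N\ge1$, and let $[t]^-$ be the largest integer less than $t$. We
call $\alpha$ \emph{admissible} in each of the following cases.
\begin{itemize}
\item[(A)] $\Sigma^+$ has $N$ components with pairwise disjoint closures (and
possibly others), and $\alpha_i>0$ for $i\le\ell$.
\item[(B)] (H3) and (H4) hold, $\alpha_i\notin\{0,\dots,N-1\}$ for $i\le\ell$,
and some component of $\Sigma^+$ is not contractible.
\item[(C)] (H3) and (H4) hold, $\alpha_i\notin\{0,\dots,N-1\}$ for $i\le\ell$,
and $N\le\ell+\sum_{i\le\ell}[\alpha_i]^-$.
\end{itemize}

\begin{theorem}\label{main}
Assume {\rm(H1)}, {\rm(H2)} and $\Delta_g\log K\le-\beta<0$ in $\Sigma^+$. For
every compact set $\mathsf A$ of admissible vectors there is
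$\delta\in(0,\beta|\Sigma|)$ such that, if $\alpha\in\mathsf A$ and
\begin{equation}\label{sum}
\sum_i\alpha_i=2N-\chi(\Sigma)-\frac{\e}{4\pi},\qquad 0<\e<\delta,
\end{equation}
then $(*)_{\rho_{geo}}$ has a solution $u$, with $\rho_{geo}=8\pi N-\e$.
Moreover, every sequence of such $\alpha$ with $\e\to0$ has a subsequence along
which
\begin{equation}\label{conv}
\rho_{geo}\frac{\tK e^u}{\int_\Sigma\tK e^u}\rightharpoonup
8\pi\sum_{j=1}^N\delta_{\xi_j^*}
\end{equation}
as measures, for some distinct points
$\xi_1^*,\dots,\xi_N^*\in\Sigma^+\setminus P$.
\end{theorem}

\begin{remark}\label{corr}
Cases (A), (B), (C) are Theorems 1.1, 1.2, 1.3 of \cite{DDI}. The orders vary
with $\e$, so \eqref{conv} is meant along subsequences, as in \cite{EF}. Our
statement differs from the printed ones in two respects, and in both the printed
statements are false.

First, \cite[Theorem 1.1]{DDI} does not ask for disjoint closures. The condition
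is automatic under (H3), but it cannot be dropped (Example \ref{ex1}).

Second, in \cite{DDI} the number $\delta$ depends on the orders only through a
lower bound $\alpha_\star>-1$. Here it also depends on a lower bound for the
distance of $\alpha_1,\dots,\alpha_\ell$ from the excluded values. These two
bounds and \eqref{sum} confine $\alpha$ to a compact admissible set. Without the
second bound, \eqref{conv} fails in all three theorems (Example \ref{ex2}), and
in case (C) even existence fails (Example \ref{ex3}). We do not decide whether
existence alone survives in the borderline situations of (A) and (B).
\end{remark}

The proof in \cite{DDI} has two parts. The first is the finite-dimensional
reduction of Esposito and Figueroa \cite{EF}, which is quoted there. The second,
the core of that paper, finds critical points of the reduced energy $\Psi$. It
truncates the configuration space with an auxiliary function and excludes
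constrained critical points on the boundary, by following Lagrange multipliers
through nested clusters of colliding points.

We use no truncation and look only at the \emph{smallest} distance $r$ in a
configuration. Rescaling by $r$ gives $|\nabla\Psi|\ge c/r$ for all types of
collision at once, so the min-max deformation cannot reach a collision. A reader
who accepts the reduction in the form used in \cite{DDI} needs only this
argument, which is Section \ref{s4}. However, \cite{EF} is stated for one fixed
smooth weight, whereas $\tK$ may be unbounded, is only $C^2$ away from $P$, and
moves with $\e$. We therefore prove the reduction as well. It becomes short
because the bubbles are explicit, and because their scale is fixed by a penalty,
so that sharp estimates are needed only for exact solutions.

Several ideas are borrowed. The linking of a torus with a product of fibres comes
from \cite{DKM,Da,DE,DDI}. Gradient bounds near collisions are used for point
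vortices in \cite{BP,Ku,ABF}, and we take the degree directly on the torus as in
\cite{ABF}. A rescaling at boundary collisions of two vortices appears in
\cite{FW}, and our weighted compactness is of Cerami's type \cite{Ce}. The
reduction follows the general pattern of \cite{DKM,EGP,EF}. Writing bubbles in
terms of the Green function is customary in Yamabe-type problems. For positive
weights, the expansion \eqref{mass} is due to Chen and Lin \cite{CL1}.

Section \ref{s2} states the reduction and the result on critical points. Section
\ref{s3} combines them for the general equation $(*)_\rho$ and deduces Theorem
\ref{main}. They are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6},
which is not part of the proof, contains the examples.

\section{The finite-dimensional problem}\label{s2}

From now on (H1) and (H2) hold, $d$ is the distance on $\Sigma$, and a bar over a
function denotes its mean. Let
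$R(x)=\lim_{x'\to x}\big(G(x,x')+\frac1{2\pi}\log d(x,x')\big)$, and let $\M$ be
the set of $N$-tuples $\xi$ of distinct points of $\Sigma^+\setminus P$. On $\M$
define
\begin{align*}
\Psi(\xi)&=\sum_jR(\xi_j)+\frac1{4\pi}\sum_j\log\tK(\xi_j)
 +\sum_{j\ne k}G(\xi_j,\xi_k),\\
\A(\xi)&=4\pi\sum_j\tK(\xi_j)e^{8\pi R(\xi_j)+8\pi\sum_{k\ne j}G(\xi_j,\xi_k)}
\Big[\Delta_g\log K(\xi_j)+\frac{8\pi N-4\pi\chi(\Sigma,\alpha)}{|\Sigma|}\Big].
\end{align*}
Critical points of the functional
\[
J_\rho(u)=\frac12\int_\Sigma|\nabla u|^2+\rho\,\bar u-\int_\Sigma\tK e^u
\]
solve $(*)_\rho$. We restrict $J_\rho$ to a family of functions with $N$ bubbles
of width comparable to $\tau$.

\begin{proposition}\label{red}
Let $U\Subset\M$ be open, and let $\alpha$ range in a compact subset of
$(-1,\infty)^m$. For small $\tau>0$ and $\xi\in U$ there are functions
$u_{\tau,\xi}$ such that, for every $\rho$, the function
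$E(\tau,\xi)=J_\rho(u_{\tau,\xi})$ is $C^1$ and the following hold, uniformly in
$\xi$ and $\alpha$ as $\tau\to0$.
\begin{itemize}
\item[(a)] $\nabla_\xi E=-32\pi^2\nabla\Psi+o(1)$, and
$\tK e^{u_{\tau,\xi}}-8\pi\sum_j\delta_{\xi_j}\rightharpoonup0$.
\item[(b)] Put $n=\int_\Sigma\tK e^{u_{\tau,\xi}}$. Wherever $\nabla_\xi E=0$,
the function $u_{\tau,\xi}$ solves $(*)_n$, we have
$\tau\partial_\tau E=2(\rho-n)$, and
\begin{equation}\label{mass}
n=8\pi N+\big(\A(\xi)+o(1)\big)\tau^2\lt .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proposition}\label{crit}
Let $\alpha$ be admissible. There are an open set $U\Subset\M$ and $\eta>0$ with
the following property. Let $I$ be an open interval and $F\in C^1(I\times U)$.
Suppose that $|\nabla_\xi F-\nabla\Psi|\le\eta$, and that, for each $\xi$,
$F(s,\xi)\to-\infty$ as $s$ tends to either end of $I$. Then $F$ has a critical
point.
\end{proposition}

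Taking $F(s,\xi)=\hat\Psi(\xi)-s^2$, we see that every $C^1$-small perturbation
$\hat\Psi$ of $\Psi$ has a critical point in $U$. This is the stability required
in \cite{EF}.

\section{Existence for the general Liouville equation}\label{s3}

We first let $\rho$ and $\alpha$ vary independently.

\begin{theorem}\label{gen}
Assume $\Delta_g\log K\le-\beta<0$ in $\Sigma^+$. Let $\mathsf A$ be a compact
set of admissible vectors on which
$\chi(\Sigma,\alpha)>2N-\beta|\Sigma|/4\pi$. There are $\delta>0$ and a compact
set $Q\subset\M$ such that, for $\alpha\in\mathsf A$ and $\rho=8\pi N-\e$ with
$0<\e<\delta$, equation $(*)_\rho$ has a solution $u$ with
$\int_\Sigma\tK e^u=\rho$. For suitable $\xi=\xi(\alpha,\e)\in Q$ we have
$\tK e^u-8\pi\sum_j\delta_{\xi_j}\rightharpoonup0$ as $\e\to0$, uniformly in
$\alpha$.
\end{theorem}

\begin{proof}
By compactness it suffices to treat $\alpha$ close to a given
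$\alpha^0\in\mathsf A$. Take $U$ and $\eta$ from Proposition \ref{crit} for
$\alpha^0$. For $\alpha$ close to $\alpha^0$ we have
$|\nabla\Psi_\alpha-\nabla\Psi_{\alpha^0}|\le\eta/2$ and $-C\le\A\le-1/C$ on $U$.

Let $I=(\e/2,2\sqrt\e)$. Choose $b\in C^1(I)$ tending to $+\infty$ at both ends,
with $b'\le0$ for $\tau\le\e$, $b=0$ on $[\e,\sqrt\e]$, and $b'\ge0$ for
$\tau\ge\sqrt\e$. By Proposition \ref{red}(a), for small $\e$ Proposition
\ref{crit} applies to $F=-(E+b)/32\pi^2$ and gives a critical point $(\tau,\xi)$.
There, by Proposition \ref{red}(b),
\[
\tfrac12\tau b'(\tau)=n-\rho=\e+\big(\A(\xi)+o(1)\big)\tau^2\lt .
\]
For small $\e$, the right side is positive if $\tau\le\e$ and negative if
$\tau\ge\sqrt\e$. Both contradict the sign of $b'$. Hence $\e<\tau<\sqrt\e$ and
$n=\rho$, so $u_{\tau,\xi}$ is the required solution.
\end{proof}

Theorem \ref{main} follows by applying Theorem \ref{gen} to
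$\mathsf A\cap\{\chi(\Sigma,\alpha)\ge2N-\beta|\Sigma|/8\pi\}$, with
$\rho=\rho_{geo}$ and $\delta<\beta|\Sigma|/2$, and extracting a convergent
subsequence of $\xi\in Q$.

\section{The min-max argument}\label{s4}

This section proves Proposition \ref{crit}. For $\xi\in\M$, let $r(\xi)$ be the
least of the distances $d(\xi_j,\xi_k)$ with $j\ne k$, $d(\xi_j,P)$ and
$d(\xi_j,\partial\Sigma^+)$. The function $r$ is $2$-Lipschitz, and
$\{r\ge t\}$ is compact for every $t>0$.

\subsection{A gradient bound}

\begin{lemma}\label{grad}
In cases {\rm(B)} and {\rm(C)} there are $c_0,r_0>0$ such that
$|\nabla\Psi|\ge c_0/r$ wherever $r\le r_0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of configurations with $r\to0$ and
$r\nabla\Psi\to0$. After relabelling and passing to a subsequence, $r$ is
realized by a distance from $\xi_1$, we have $\xi_1\to x_0$, and all the ratios
below converge, possibly to infinity. Let $J$ be the set of $j$ with
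$d(\xi_j,\xi_1)=O(r)$, and let $q=\#J$. In a conformal chart at $x_0$, the points
$z_j=\lim(\xi_j-\xi_1)/r$, $j\in J$, are distinct.

By (H3), $K$ is comparable in $\Sigma^+$ to the distance from $\partial\Sigma^+$.
So whatever lies at distance $\gg r$ from $\xi_j$ contributes $o(1/r)$ to
$\nabla_{\xi_j}\Psi$. In the limit, $4\pi r\nabla_{\xi_j}\Psi\to0$ becomes
\begin{equation}\label{lim}
4\sum_{k\in J\setminus\{j\}}\frac{z_j-z_k}{|z_j-z_k|^2}=e_j\qquad(j\in J),
\end{equation}
where, by (H4), exactly one of three cases occurs.

If $d(\xi_1,\partial\Sigma^+)=O(r)$, then $e_j=\nabla K(x_0)/t_j$ with
$t_j=\lim K(\xi_j)/r\in(0,\infty)$. Summing \eqref{lim} over $j$ gives zero on
the left and a nonzero vector on the right.

If $d(\xi_1,p_i)=O(r)$, then $i\le\ell$ and
$e_j=2\alpha_i(z_j-z_0)/|z_j-z_0|^2$, where $z_0=\lim(p_i-\xi_1)/r\ne z_j$.
Multiplying \eqref{lim} by $z_j-z_0$ and summing gives $2q(q-1)=2\alpha_iq$. Thus
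$\alpha_i=q-1$, which is excluded.

In the remaining case $e_j=0$ and $q\ge2$. Multiplying by $z_j$ and summing gives
$2q(q-1)=0$, again a contradiction.
\end{proof}

\subsection{The linking}

\begin{lemma}\label{link}
In cases {\rm(B)} and {\rm(C)} there are components $\Omega_1,\dots,\Omega_N$ of
$\Sigma^+$, not necessarily distinct, and continuous maps
$\sigma_j:S^1\to\Omega_j\setminus P$ and $\theta_j:\Omega_j\setminus P\to S^1$
such that:
\begin{itemize}
\item each $\theta_j\circ\sigma_j$ is homotopic to the identity;
\item the fibres $L_j=\theta_j^{-1}(1)$ are pairwise disjoint;
\item $\Psi$ is bounded above on $L=L_1\times\dots\times L_N$.
\end{itemize}
\end{lemma}

\begin{proof}
By (H1) and (H3), the closures of the components are finitely many disjoint
compact surfaces with nonempty boundary.

Suppose that a component $\Omega$ is not contractible. Then $\overline\Omega$ is
homotopy equivalent to a nontrivial bouquet of circles. So there are a continuous
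map $\theta:\overline\Omega\to S^1$ and a loop $\sigma$ in $\Omega\setminus P$
such that $\theta\circ\sigma$ has degree one. Choose distinct
$\omega_1,\dots,\omega_N\in S^1\setminus\theta(P\cap\Omega)$, and put
$\Omega_j=\Omega$, $\sigma_j=\sigma$, $\theta_j=\theta/\omega_j$. The sets
$\overline{L_j}$ are disjoint and miss $P$, so $\Psi$ is bounded above on $L$.

Otherwise we are in case (C), and a $C^1$ diffeomorphism identifies
$\overline{\Sigma^+}$ with a union of disjoint closed round discs in $\mathbb C$.
Partition $\{1,\dots,N\}$ into sets $I_1,\dots,I_\ell$, possibly empty, with
$\#I_i\le1+[\alpha_i]^-$. Choose distinct $\omega_j\in S^1$ very close to one
direction that is parallel to no $p_i-p_{i'}$. For $j\in I_i$, let $\Omega_j$ be
the disc containing $p_i$, let $\sigma_j$ be a small circle around $p_i$, and put
$\theta_j(x)=\omega_j^{-1}(x-p_i)/|x-p_i|$.

Then $L_j$ is a segment issuing from $p_i$. It stays away from the other points
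of $P$ and from the segments issuing from them. For $\xi\in L$ and $j\in I_i$ put
$t_j=|\xi_j-p_i|$. If $j\ne k$ are in $I_i$, then
$|\xi_j-\xi_k|\ge c\sqrt{t_jt_k}$, because $\omega_j\ne\omega_k$. Therefore
\[
4\pi\Psi(\xi)\le C+2\sum_{i\le\ell}(\alpha_i+1-\#I_i)\sum_{j\in I_i}\log t_j .
\]
This is bounded above, since $\alpha_i+1>\#I_i$.
\end{proof}

\subsection{The deformation}
In case (A) let $\Omega_1,\dots,\Omega_N$ be the components with disjoint
closures. In the other cases take them from Lemma \ref{link}. We work in the
connected set $\M_0=\M\cap\prod_j\Omega_j$.

Below we choose a compact set $Q\subset\M_0$, independently of $F$. Let
$U\Subset\M_0$ be a connected open set containing $Q$. The points of $Q$ are
joined in $U$ to a fixed point $\xi^0$ by paths of bounded length. Put
$e(s)=F(s,\xi^0)-\Psi(\xi^0)$. If $\eta$ is small, then $|F-e-\Psi|\le1$ on
$I\times Q$. Adding a constant to $F$, we may assume $\max e=e(s_*)=0$. Then
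\begin{equation}\label{cmp}
F\le\Psi+1\ \text{ on }I\times Q,\qquad F(s_*,\cdot)\ge\Psi-1\ \text{ on }Q,
\end{equation}
and the superlevel sets of $F$ in $I\times Q$ are compact.

\emph{Case} (A). Here $4\pi\Psi=\sum_j\log\tK(\xi_j)+O(1)$ on $\M_0$. The
function $\tK$ is continuous on $\overline{\Sigma^+}$ and vanishes on the
boundary of each $\Omega_j\setminus P$. Hence $Q=\{\Psi\ge\sup_{\M_0}\Psi-3\}$ is
compact. By \eqref{cmp}, $F$ attains its maximum over $I\times Q$ at a point
where $\Psi\ge\sup_{\M_0}\Psi-2$. This is an interior point, hence a critical
point.

\emph{Cases} (B) \emph{and} (C). Let $\mathbb T=(S^1)^N$,
$\sigma=\prod_j\sigma_j$ and $\theta=\prod_j\theta_j$. On
$\sigma(\mathbb T)\cap\M$ the function $\Psi$ is bounded below, and it tends to
$+\infty$ as $r\to0$. Choose $\Psi_-<\Psi_+$ with $\Psi\ge\Psi_-$ on this set and
$\Psi\le\Psi_+$ on $L$. Decrease $r_0$ so that $\Psi>\Psi_++2$ on
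$\sigma(\mathbb T)\cap\{0<r\le r_0\}$. Set
\[
T=\Psi_+-\Psi_-+3,\qquad r_1=r_0e^{-10T/c_0},\qquad Q=\M_0\cap\{r\ge r_1/2\},
\]
and require also $\eta\le c_0/2r_0$. By Lemma \ref{grad},
$|\nabla F|\ge c_0/2r$ wherever $r\le r_0$.

Suppose that $F$ has no critical point. Approximating
$2\nabla F/|\nabla F|^2$, we find a smooth vector field $Y$ on $I\times U$ with
$dF(Y)\ge1$, and with $|Y|\le5r/c_0$ wherever $r\le r_0$. Multiply $Y$ by a
cut-off with values in $[0,1]$ that is compactly supported in
$I\times(\M_0\cap\{r>r_1/2\})$ and equals $1$ on the compact set
$\{r\ge r_1,\ F\ge\Psi_--1\}$. Extending by zero, we obtain a flow on
$I\times\prod_j(\Omega_j\setminus P)$, along which $F$ does not decrease.

For $\xi\in\sigma(\mathbb T)$, let $\xi'$ be the second component of the point
reached from $(s_*,\xi)$ at time $T$. We claim that $\xi'\notin L$.
\begin{itemize}
\item If two entries of $\xi$ coincide, then $\xi'=\xi\notin L$.
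\item If $0<r(\xi)\le r_0$, then either $\xi'=\xi$ or \eqref{cmp} applies. In
both cases $\Psi(\xi')\ge\Psi(\xi)-2>\Psi_+$.
\item If $r(\xi)>r_0$, the trajectory stays in $\{r\ge r_1\}$ up to time $T$,
because $|\dot r|\le10r/c_0$ wherever $r\le r_0$. So the cut-off equals $1$ along
it, and $F$ gains at least $T$. By \eqref{cmp},
$\Psi(\xi')\ge\Psi_-+T-2>\Psi_+$.
\end{itemize}
Thus the map $t\mapsto\theta(\sigma(t)')$ of $\mathbb T$ into itself omits
$(1,\dots,1)$. But the flow makes it homotopic to $\theta\circ\sigma$, so it has
degree one and is onto. This contradiction proves Proposition \ref{crit}.\qed

\section{The reduction}\label{s5}

This section proves Proposition \ref{red}. All estimates are uniform in
$\xi\in U$ and $\alpha$. We write $\|\cdot\|$ for the sup norm,
$d_j=d(\cdot,\xi_j)$, and $\G f=\int_\Sigma G(\cdot,x')f(x')$. Note that $\tK$ is
bounded in $L^q$ for some $q>1$.

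\subsection{The approximate solution}
In a conformal chart with $g=e^\varphi|dx|^2$ we have
$G(x,x')=-\frac1{2\pi}\log|x-x'|+H(x,x')$, with $H$ smooth and symmetric, and
$R(x)=H(x,x)+\varphi(x)/4\pi$. Hence $D:=e^{-4\pi G}$ is smooth on $\Sigma^2$ and
comparable to $d^2$. The function $S:=4\pi^2D|\nabla_xG|_g^2$ is also smooth,
since in the chart
\[
S=e^{-\varphi(x)-4\pi H}\big(1-4\pi(x-x')\cdot\nabla_xH
+4\pi^2|x-x'|^2|\nabla_xH|^2\big).
\]
By the symmetry of $H$, this gives $S(x,x')=e^{-4\pi R(x)}+O(D)$.

Write $D_j=D(\cdot,\xi_j)$ and $S_j=S(\cdot,\xi_j)$, and define
\[
\tau_j^2=\tau^2\tK(\xi_j)e^{4\pi R(\xi_j)+8\pi\sum_{k\ne j}G(\xi_j,\xi_k)},
\qquad w_j=-2\log(\tau_j^2+D_j),\qquad W=\sum_j(w_j-\bar w_j).
\]
Since $w_j=8\pi G(\cdot,\xi_j)-2\log(1+\tau_j^2/D_j)$, we have
$\bar w_j=O(\tau^2\lt)$. The chain rule gives the exact formula
\begin{equation}\label{mu}
\mu_j:=\frac{8\pi}{|\Sigma|}-\Delta_gw_j
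=8\tau_j^2e^{w_j}\Big[S_j+\frac{\pi}{|\Sigma|}(\tau_j^2+D_j)\Big].
\end{equation}
The bracket is bounded away from zero. So $\mu_j$ is comparable to
$\tau^2(\tau+d_j)^{-4}$ and has mass $8\pi$. With $\mu=\sum_j\mu_j$ we have
$W=\G\mu$.

Take conformal coordinates $y$ centred at $\xi_j$, obtained from a finite atlas
by translation and dilation, and normalized by $D_j=|y|^2+O(|y|^3)$. Then
$\varphi(0)=4\pi R(\xi_j)$. Let $B_j$ be coordinate discs of a small fixed
radius, whose doubles are disjoint and lie in $\Sigma^+\setminus P$. By
\eqref{mu},
\begin{equation}\label{prof}
\mu\,dV_g=\frac{8\tau_j^2}{(\tau_j^2+|y|^2)^2}\big(1+O(\tau+|y|)\big)\,dy
\quad\text{on }B_j .
\end{equation}

Put $\hat\mu=8\tau^2\tK e^W$. Off the discs, $|\hat\mu|\le C\tau^2|\tK|$. On
$B_j$, up to a factor $1+O(|y|^2+\tau^2\lt)$, the quotient $\hat\mu/\mu$ equals
$(\tau/\tau_j)^2\tK e^{4\pi R+8\pi\sum_{k\ne j}G(\cdot,\xi_k)}$. The logarithm of
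this expression vanishes at $\xi_j$ and has gradient $4\pi\nabla_{\xi_j}\Psi$
there. Hence
\begin{equation}\label{err}
\hat\mu=\mu\big(1+4\pi\nabla_{\xi_j}\Psi\cdot y+O(|y|^2+\tau^2\lt)\big)
\quad\text{on }B_j .
\end{equation}
With $\omega=\sum_j\tau(\tau+d_j)^{-3}+\tau|\tK|$ it follows that
\begin{equation}\label{om}
\mu+|\hat\mu|\le C\omega,\quad|\hat\mu-\mu|\le C\tau\omega,\quad
\int_\Sigma\omega\le C,\quad\sup_x\int_\Sigma|G(x,\cdot)|\,\omega\le C\lt .
\end{equation}

Let $\partial_{ja}$, $a=1,2$, be the derivatives with respect to $\xi_j$ in the
chart $y$, which is held fixed. Put $Z_{ja}=\tau\partial_{ja}W$ and
$\zeta_{ja}=\tau\partial_{ja}\mu$. Then $Z=\G\zeta$, $\int\zeta=0$, and
\begin{equation}\label{Z}
Z_{ja}=\frac{4\tau y_a}{\tau_j^2+|y|^2}\mathbf 1_{B_j}+O(\tau),\qquad
\zeta=\mu Z+O(\tau\mu),\qquad|\nabla_\xi\zeta|\le C\mu/\tau .
\end{equation}
The first and third estimates follow by differentiating $w_j$ and \eqref{mu}. For
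the second, note that $\nabla_\xi\log\mu_j=\nabla_\xi w_j+O(1)$, and that
$\mu_j|\nabla_\xi w_k|\le C\mu$ for $k\ne j$. By \eqref{prof} and \eqref{Z}, the
matrix $M=\int Z\otimes\zeta$ is diagonal up to $O(\tau)$ and uniformly positive
definite.

\subsection{The linear problem}

\begin{lemma}\label{lin}
For small $\tau$, the operator
\[
\mathcal L(\phi,c)=\Big(\phi-\G(\mu\phi)-c\cdot Z,\ \int_\Sigma\zeta\phi\Big)
\]
is invertible on $C(\Sigma)\times\R^{2N}$, and its inverse has norm at most
$C\lt$.
\end{lemma}

\begin{proof}
$\mathcal L$ is a compact perturbation of the identity, so an a priori estimate
suffices. If it fails, there is a sequence with $\tau\to0$, $\|\phi\|+|c|=1$ and
$\mathcal L(\phi,c)=o(1/\lt)$. Integrating the first component against $\zeta$
gives $Mc=\int(\zeta-\mu Z)\phi+o(1/\lt)$. So $c=o(1/\lt)$ by \eqref{Z}, and
\begin{equation}\label{hom}
\phi=\G(\mu\phi)+o(1/\lt),\qquad\|\phi\|\to1 .
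\end{equation}

Let $h_j=\tau_j^2/(\tau_j^2+D_j)$. By \eqref{mu}, the function
$\tau_j\partial_{\tau_j}\mu_j$ equals $(2-4h_j+O(\tau^2))\mu_j$, and its image
under $\G$ is $-4(h_j-\bar h_j)$. Integrate \eqref{hom} against this function.
The terms $-4\int h_j\mu_j\phi$ cancel, while $\bar h_j$ and $\int h_j\mu_k$,
$k\ne j$, are $O(\tau^2\lt)$. Hence $\int\mu_j\phi=o(1/\lt)$.

Next, if $d_j(x)\ge\tau$, then
\[
\int_\Sigma|G(x,x')-G(x,\xi_j)|\,\mu_j(x')\le C\tau/d_j(x).
\]
Indeed, where $d_j(x')\le d_j(x)/2$ the difference is $O(d_j(x')/d_j(x))$, and
$\int d_j\mu_j\le C\tau$. By scaling, the remaining region contributes
$O(\tau^2/d_j(x)^2)$. Since $G(x,\xi_j)\int\mu_j\phi\to0$, \eqref{hom} yields
\[
|\phi|\le C\sum_j\tau/d_j+o(1)\quad\text{wherever all }d_j\ge\tau .
\]
Thus $|\phi|\ge1/2$ at a point within $O(\tau)$ of some $\xi_j$. Use the variable
$X=y/\tau_j$. By elliptic estimates for $\G(\mu\phi)$, a subsequence of $\phi$
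converges locally uniformly to a bounded function $\Phi\not\equiv0$ with
\[
-\Delta\Phi=\frac{8}{(1+|X|^2)^2}\Phi,\qquad\Phi(X)\to0\ \text{ as }|X|\to\infty.
\]
Under stereographic projection, $\Phi$ is a first spherical harmonic vanishing at
the pole. So $\Phi=v\cdot X/(1+|X|^2)$ for some $v\in\R^2$. But
$\int\zeta_{ja}\phi\to0$ gives $\int X_a(1+|X|^2)^{-3}\Phi\,dX=0$ for $a=1,2$.
Hence $v=0$, a contradiction.
\end{proof}

\subsection{The reduced energy}
Consider the system
\begin{equation}\label{sys}
\phi=\G(\hat\mu e^\phi-\mu)+c\cdot Z,\qquad\int_\Sigma\zeta\phi=0 .
\end{equation}
Its solutions are the fixed points of
\[
(\phi,c)\mapsto\mathcal L^{-1}
\big(\G[(\hat\mu-\mu)e^\phi+\mu(e^\phi-1-\phi)],\,0\big).
\]
On the ball $\|\phi\|+|c|\le\tau^{2/3}$, Lemma \ref{lin} and \eqref{om} show that
this map has size $O(\tau\lt^2)$ and Lipschitz constant $O(\tau^{2/3}\lt^2)$. So
it has a unique fixed point there. The function $\phi$ does not depend on the
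charts, and it is $C^1$ in $(\tau,\xi)$ by the implicit function theorem. Define
\[
u=u_{\tau,\xi}=\log(8\tau^2)+W+\phi .
\]
Then $\tK e^u=\hat\mu e^\phi$ differs from $\mu$ by $O(\tau^{2/3})$ in $L^1$,
which gives the convergence in (a). Also $\bar u=\log(8\tau^2)$ and
$u-\bar u=\G(\tK e^u+c\cdot\zeta)$. So $u$ is $C^1$ in $(\tau,\xi)$ with values in
$W^{2,q}$, and
\begin{equation}\label{dJ}
J_\rho'(u)\psi=(\rho-n)\bar\psi+\int_\Sigma(c\cdot\zeta)\psi .
\end{equation}

Differentiating the constraint gives
$\int\zeta\otimes\nabla_\xi\phi=-\int\phi\,\nabla_\xi\zeta=O(\tau^{-1/3})$.
Therefore
\[
\nabla_\xi E=\tau^{-1}\big(M+O(\tau^{2/3})\big)c .
\]
In particular $\nabla_\xi E=0$ forces $c=0$. Then \eqref{dJ} shows that $u$
solves $(*)_n$ and that $\tau\partial_\tau E=2(\rho-n)$.

To compute $c$ in general, integrate \eqref{sys} against $\zeta$. Since
$\int\mu Z\phi=\int\zeta\phi+O(\tau^{5/3})=O(\tau^{5/3})$, we get
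\[
Mc=-\int_\Sigma Z(\hat\mu e^\phi-\mu)=-\int_\Sigma Z(\hat\mu-\mu)+O(\tau^{4/3}).
\]
By \eqref{prof}--\eqref{Z},
\[
\frac1\tau\int_\Sigma Z_{ja}(\hat\mu-\mu)
=4\pi\,\partial_{ja}\Psi\int_{\R^2}\frac{32X_a^2\,dX}{(1+|X|^2)^3}+o(1)
=32\pi^2\partial_{ja}\Psi+o(1).
\]
Hence $c=O(\tau)$ and $\nabla_\xi E=-32\pi^2\nabla\Psi+o(1)$. This proves (a).

\subsection{The mass of an exact solution}
It remains to prove \eqref{mass} when $c=0$. Let $n_j=\int_{B_j}\tK e^u$, so that
$n_j\to8\pi$ and $n=\sum_jn_j+O(\tau^2)$. Fix $j$, and write
$\tK e^udV_g=\nu(y)\,dy$ on $B_j$. By \eqref{prof} and \eqref{err},
\[
\nu=\frac{8\tau_j^2}{(\tau_j^2+|y|^2)^2}\big(1+O(|y|+\tau^{2/3})\big).
\]
It follows that $\int|y|\nu=O(\tau)$ and
\begin{equation}\label{mom}
\int_{B_j}y_ay_b\,\nu=8\pi\tau_j^2\lt\big(\delta_{ab}+o(1)\big).
\end{equation}
In particular the barycentre $y_*$ of $\nu$ is $O(\tau)$.

Off the discs, $|\tK e^u|\le C\tau^2|\tK|$. So Green's formula gives, on $B_j$,
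\begin{equation}\label{gl}
\nabla\log\nu(y)=-\frac1{2\pi}\int_{B_j}\frac{y-y'}{|y-y'|^2}\nu(y')\,dy'
+\nabla f(y)+O(\tau^2),
\end{equation}
where
\[
f=\log\tK+\varphi+\int_{B_j}H(\cdot,y')\nu(y')\,dy'
+\sum_{k\ne j}\int_{B_k}G(\cdot,x')\tK e^u .
\]
The Hessians of these functions $f$ are bounded and equicontinuous. We have
$\Delta_y\varphi=-2\kappa_ge^\varphi$ and
$\Delta_g\log\tK=\Delta_g\log K+2\kappa_g-4\pi\chi(\Sigma,\alpha)/|\Sigma|$.
Therefore
\[
\Delta_yf(0)=e^{4\pi R(\xi_j)}\Big[\Delta_g\log K(\xi_j)
+\frac{8\pi N-4\pi\chi(\Sigma,\alpha)}{|\Sigma|}\Big]+o(1).
\]

Multiply \eqref{gl} by $(y-y_*)\nu$ and integrate over $B_j$. The left side gives
$-2n_j+O(\tau^2)$. The singular integral gives $-n_j^2/4\pi$, by symmetrization
in $y$ and $y'$. In the next term, the choice of $y_*$ lets us replace
$\nabla f(y)$ by $\nabla f(y)-\nabla f(0)=\nabla^2f(0)y+o(|y|)$. The remainder
contributes $o(\tau^2\lt)$, because any fixed annulus contributes only
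$O(\tau^2)$. By \eqref{mom},
\[
\frac{n_j(n_j-8\pi)}{4\pi}=8\pi\tau_j^2\lt\big(\Delta_yf(0)+o(1)\big).
\]
Thus $n_j-8\pi=4\pi\tau_j^2\lt(\Delta_yf(0)+o(1))$. Summing over $j$ gives
\eqref{mass}.\qed

\section{Examples on the round sphere}\label{s6}

We now justify Remark \ref{corr}. Use stereographic coordinates with
$p_m=\infty$, and take $\alpha_m$ from \eqref{sum}. Put $\rho=\rho_{geo}$ and
$V=K\prod_{i<m}|x-p_i|^{2\alpha_i}$. For a solution of $(*)_\rho$, the measure in
\eqref{conv} has the form $\nu=Ve^wdx$, where
\[
w(x)=c-\frac1{2\pi}\int\log|x-y|\,d\nu(y),\qquad
c=\lim_{|x|\to\infty}\Big(w+\frac\rho{2\pi}\log|x|\Big).
\]
Below, $\alpha_i>0$ for $i<m$. Integrating $\operatorname{div}(Ve^wX)$, for
$X\in C^1_c$ or $X=x$, gives
\begin{equation}\label{poh}
\int(V\operatorname{div}X+X\cdot\nabla V)e^w
=\frac1{4\pi}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\nu(x)\,d\nu(y).
\end{equation}
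Suppose that \eqref{conv} holds and that $\alpha_i\to0$ for $i<m$. Taking $X$
constant near $\xi_j^*$ and supported in a small disc, we obtain the well-known
condition
\begin{equation}\label{nec}
\nabla\log K(\xi_j^*)=4\sum_{k\ne j}\frac{\xi_j^*-\xi_k^*}{|\xi_j^*-\xi_k^*|^2}.
\end{equation}

\begin{example}[Touching components]\label{ex1}
Let $N=3$ and $m=1$. Let $K$ be smooth, equal to $\operatorname{Re}z^3-|z|^4$ for
$|z|\le2$, and negative elsewhere. Then $\Sigma^+$ consists of three petals
meeting at $0$, and there $\Delta\log K\le-16|z|^2/K\le-16$. So the hypotheses of
\cite[Theorem 1.1]{DDI} hold. Now \eqref{nec} implies
$\sum_j\xi_j^*\cdot\nabla\log K(\xi_j^*)=12$, whereas $x\cdot\nabla\log K<3$ in
$\Sigma^+$. Hence \eqref{conv} is impossible.
\end{example}

\begin{example}[No concentration near excluded orders]\label{ex2}
Let $N=1$. Place $p_1,\dots,p_{m-1}$ at the critical points of $K$ in $\Sigma^+$
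and give them the order $\e$. Then \eqref{nec} rules out \eqref{conv}.

For \cite[Theorems 1.1 and 1.3]{DDI}, take $K_0=(1-|x|^2)/(1+|x|^2)$. It satisfies
$\Delta_g\log K_0\le-2$ in $\Sigma^+$, where its only critical point is $0$.

For \cite[Theorem 1.2]{DDI}, take $K=e^{x_1}(|x|^2-1)(4-|x|^2)$ for $|x|\le3$,
negative elsewhere. Then $\Sigma^+$ is an annulus, on which
$\Delta\log K\le-4/9$. Since $\log K-x_1$ is a strictly concave function of
$|x|$, there are exactly two critical points in the annulus.
\end{example}

\begin{example}[No solution near excluded orders]\label{ex3}
Let $K=K_0$, $N=2$, $m=3$, $p_1=0$, $|p_2|=1/4$ and
$\alpha_1=\alpha_2=\gamma\in(0,1/6)$. The hypotheses of \cite[Theorem 1.3]{DDI}
hold. We claim that, for each $\e\in(0,1)$, there is no solution when $\gamma$ is
small. Suppose that solutions exist along a sequence $\gamma\to0$.

\emph{Step 1: monotonicity.} We use moving planes, as in \cite{ChL,DLR}. Let $e$
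be a unit vector, let $x\cdot e>t\ge3/4$, and let $x^t$ be the reflection of $x$
in the line $\{y\cdot e=t\}$. Then $V(x^t)>V(x)$. If $K(x)\le0$, this holds
because the reflection increases $K$ and decreases $V/K$. If $K(x)>0$, it holds
because $\partial_e\log V\le-2+12\gamma<0$ on the segment $[x^t,x]$.

Thus $\psi=w(x^t)-w(x)$ satisfies $-\Delta\psi>b\psi$, where $b$ is locally
bounded and has the sign of $K$. Also $\psi$ vanishes on the line and at
infinity. For $t\ge1$ the maximum principle gives $\psi\ge0$. The usual
continuation, by the strong maximum principle and the maximum principle in small
domains \cite{BN}, extends this to $t\ge3/4$.

\emph{Step 2: bounded mass.} Let $|x|\ge9/10$. By Step 1, $w(x)\le\min_Bw$ for a
disc $B$ of small fixed radius centred at $\frac45x/|x|$. On $B$ the positive
function $v=1+w-\min_Bw$ satisfies $-\Delta v\ge c_1e^{\min_Bw}v$, with $c_1>0$
fixed. So $c_1e^{\min_Bw}$ is at most the first Dirichlet eigenvalue of $B$, and
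$w\le C$ for $|x|\ge9/10$.

For $|x|>1$ the function $w+\frac\rho{2\pi}\log|x|$ is bounded and subharmonic,
hence at most $C$. It follows that $c\le C$, and that the measures $|\nu|$ are
bounded and tight. Along a subsequence, $\nu\rightharpoonup\nu_\infty$, and all
atoms of $\nu_\infty$ lie in $\{|x|\le9/10\}$.

\emph{Step 3: no atoms.} Let $x_0$ be an atom of mass $n$. In \eqref{poh} take
$X=(x-x_0)\vartheta((x-x_0)/s)$, where $\vartheta$ is a cut-off equal to $1$ near
$0$. Letting $\gamma\to0$ and then $s\to0$ gives $2n=n^2/4\pi$, so $n=8\pi$.

By the Brezis--Merle inequality \cite{BM}, the exponential of the logarithmic
potential of a density of mass at most $\pi$ on a fixed disc is bounded in $L^2$
of that disc. Hence, away from the atoms, $Ve^w$ is locally bounded in $L^2$, and
so $w-c$ is locally bounded above.

If there is an atom $x_0$, the limit of $e^{w-c}$ is at least a multiple of
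$|x-x_0|^{-4}$ near $x_0$. Fatou's lemma then forces $c\to-\infty$. So
$\nu_\infty$ is purely atomic and $\rho\in8\pi\mathbb N$, which is false.
Therefore there are no atoms, and $w\le C$.

Finally, take $X=x$ in \eqref{poh}. Since $x\cdot\nabla K\le0$, we get
$\rho^2/4\pi-2\rho\le O(\gamma)$. This contradicts $\rho=16\pi-\e>8\pi$.
\end{example}

\end{document}
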